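\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}

\def\ord#1{\vert #1 \vert}
\def\F{\mathbb{F}}
\def\Z#1{\mathrm{Z}(#1)}
\def\CD#1{\mathcal{CD}(#1)}
\def\cY{\mathcal{Y}}
\def\cJ{\mathcal{J}}
\def\cK{\mathcal{K}}
\def\cS{\mathcal{S}}
\def\cI{\mathcal{I}}
\DeclareMathOperator{\diag}{diag}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem*{cnstr}{Construction}

\begin{document}

\title{Groups whose Chermak-Delgado Lattice cannot be Realized in Class Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Chermak-Delgado lattice of a finite group $G$ consists of the subgroups $H$ for which $\ord H\ord{C_G(H)}$ is largest. Prescribed lattices have so far been realized by $p$-groups of class 2, whose Chermak-Delgado lattices embed in subgroup lattices of abelian groups. We construct a $2$-group of class 4 whose Chermak-Delgado lattice embeds in the subgroup lattice of no abelian group. We also construct, for every $h$, a soluble group whose Chermak-Delgado lattice is not that of any soluble group of Fitting length less than $h$.
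\end{abstract}

\maketitle

A. Chermak and A. Delgado \cite{cd} showed that the subgroups $H$ of a finite group $G$ which maximize $\ord H\ord{C_G(H)}$ form a modular, self-dual lattice $\CD G$; see also I. M. Isaacs \cite{Isaacs}. The basic question about these lattices, stated explicitly in \cite{An}, is which lattices occur. B. Brewster, P. Hauck and E. Wilcox realized all finite chains \cite{BHW} and determined the quasi-antichains that occur \cite{BHWq}. Strings of cubes and of quasi-antichains were realized in \cite{ABQW}, and the subspace lattices of the spaces $\F_p^n$ in \cite{An}.

Each of these lattices is realized by a $p$-group of class 2. For such a group, $\CD G$ is a sublattice of the subgroup lattice of the abelian group $G/\Z G$, and finding it is a problem about a bilinear map. This suggests that the general question might reduce to class 2, or at least to linear algebra. We show that it does not. Theorem A gives a $2$-group $G$ of class 4 such that $\CD G$ cannot be embedded in the subgroup lattice of any abelian group, and hence in the submodule lattice of any module. Theorem B shows that nilpotent groups do not suffice either: there are Chermak-Delgado lattices which force the Fitting length of a soluble group to be as large as we please. As far as we know, no Chermak-Delgado lattice was previously shown to be unattainable in class 2.

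The closest precedent for Theorem A is the theorem of E. W. Kiss and P. P. P\'alfy \cite{KP}, strengthened by P\'alfy and Cs. Szab\'o \cite{PS}, that a lattice of normal subgroups need not embed in the subgroup lattice of an abelian group. As in their work, the obstruction comes from commutators in a $2$-group of class 2. The new difficulty is that the offending subgroups must all have maximal measure, so a dual configuration has to appear among their centralizers. This requires a certain $4$-linear form, whose existence we prove in Section~\ref{form} by a cohomological argument. The group is built from this form in Section~\ref{two}. Section~\ref{fitting} contains Theorem B and is independent of Sections~\ref{form} and \ref{two}.

\section{Preliminaries}\label{prelim}

For a finite group $G$ and $H\le G$ we write $m_G(H)=\ord H\ord{C_G(H)}$. The largest value of $m_G$ is $m(G)$, and the subgroups attaining it are the \emph{members} of $\CD G$. We use the following facts without further mention; see \cite[Section 1G]{Isaacs} and \cite[Section 1]{BHW}.

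\begin{prop} Let $G$ be a finite group.
\begin{enumerate}
\item If $H$ and $K$ are members, then so are $H\cap K$ and $\langle H,K\rangle=HK$.
\item The map $H\mapsto C_G(H)$ is an order-reversing involution of $\CD G$.
\item If $M$ is the largest member, then $\CD M=\CD G$.
\end{enumerate}
\end{prop}

Conjugates of members are members, and no group is the product of two conjugates of a proper subgroup. Hence $H\trianglelefteq K$ whenever $K$ covers $H$ in $\CD G$.

\begin{prop}[{\cite[Theorem 4]{BHWq}}]\label{qac} If an interval from $L$ to $H$ in $\CD G$ has length $2$ and $w\ge3$ atoms, then there is a prime $p$ such that $H/L$ is an elementary abelian $p$-group and $w-1$ is a power of $p$.
\end{prop}

The next lemma will identify members in both of our constructions.

\begin{lem}\label{measure} Let $Z=G_0\le G_1\le\dots\le G_n=G$ be normal subgroups of $G$ with $[G_i,G_{n-i}]=1$ for all $i$. Suppose that, for $1\le i\le n$, commutation induces a non-degenerate bilinear pairing of $G_i/G_{i-1}$ with $G_{n-i+1}/G_{n-i}$, with values in a central subgroup of prime order. Then $m(G)=\ord G\ord Z$. In particular, if $[H,K]=1$ and $\ord H\ord K\ge\ord G\ord Z$, then equality holds and $H\in\CD G$.
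\end{lem}

\begin{proof} Let $[H,K]=1$. The images of $H\cap G_i$ and $K\cap G_{n-i+1}$ in the two factors are orthogonal, so the product of their orders is at most $\ord{G_i:G_{i-1}}$. Multiplying over $i$ gives $\ord H\ord K\le\ord Z^2\ord{G:Z}$. The central subgroup $Z$ attains this bound.
\end{proof}

We also need an elementary case of von Neumann's coordinatization theorem.

\begin{lem}\label{coord} Let $V$ be an $\F_2$-space of finite dimension at least $3$, and let $M$ be an abelian group. Let $f$ be a lattice homomorphism from the subspaces of $V$ to the subgroups of $M$, with $f(0)=0$ and $f(V)=M$. Then $M$ can be identified with $V\otimes C$, for some $\F_2$-space $C$, so that $f(U)=U\otimes C$ for all $U$.
\end{lem}

\begin{proof} For $v\ne0$ put $M_v=f(\langle v\rangle)$. If $v\ne v'$, then $M_{v+v'}$ is a complement to both summands of $M_v\oplus M_{v'}$. So it equals $\{m-\varphi_{v'v}m\mid m\in M_v\}$ for an isomorphism $\varphi_{v'v}\colon M_v\to M_{v'}$, and $\varphi_{vv'}=\varphi_{v'v}^{-1}$. For independent $v,v',v''$ we have
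\[(M_{v+v'}+M_{v'+v''})\cap(M_v+M_{v''})=M_{v+v''},\]
whence $\varphi_{v''v'}\varphi_{v'v}=\varphi_{v''v}$. The same holds for three distinct vectors in a plane, since we can factor each map through $M_u$ for some $u$ outside that plane.

Thus there are a group $C$ and isomorphisms $c\mapsto c_v$ from $C$ to each $M_v$ such that $c_v-c_{v'}\in M_{v+v'}$. Write $c_v-c_{v'}=c'_{v+v'}$. Then $c_v-c'_{v+v'}\in M_{v'}$, which forces $c'=c$. Interchanging $v$ and $v'$ shows that $2C=0$, so $c_v+c_{v'}=c_{v+v'}$. Now $v\otimes c\mapsto c_v$ is the required isomorphism, because $M$ is the direct sum of the $M_v$ with $v$ in a basis.
\end{proof}

\section{A Multilinear Form}\label{form}

In this section and the next, vector spaces are over $\F_2$ and $\Omega=\{1,\dots,12\}$. The letters $t$, $s$, $r$, with or without primes, denote subsets of $\Omega$ of sizes $4$, $5$, $6$ respectively. We fix a linear order $<$ on the sets $t$.

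For $U\subseteq\Omega$ let $S_i(U)$ be the space whose basis consists of the $i$-subsets of $U$, and let $\partial$ send a set to the sum of its maximal proper subsets. The complex $S_*(U)$ is exact if $U\ne\emptyset$. Put
\[y_t=\partial t,\qquad Y_U=\langle y_t\mid t\subseteq U\rangle=\ker\big(\partial\colon S_3(U)\to S_2(U)\big),\qquad Y=Y_\Omega.\]
Then $Y_U\cap Y_V=Y_{U\cap V}$. The only linear relation among the five vectors $y_t$ with $t\subset s$ is that their sum is zero. Let $Y'$ be the space with generators $w_s$ and defining relations
\[\sum_{s\supset t}w_s=0\qquad\text{for all }t.\]
The dimensions of $Y$ and $Y'$ are $\binom{11}3=165$ and $\binom{11}5=462$. The goal of this section is the following.

\begin{prop}\label{theta} There are multilinear forms $\Theta$ on $Y\times Y\times Y'\times Y'$ and $\Xi$ on $Y\times Y'\times Y'$ such that, for all $y,y'\in Y$, all $w,w'\in Y'$ and all $s$:
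\begin{enumerate}
\item $\Theta(y,y';w,w')=\Theta(y,y';w',w)$;
\item if $y\in Y_s$, then $\Theta(y,y';w_s,w')=\Theta(y',y;w_s,w')$;
\item if $y\in Y_s$, then $\Theta(y,y;w_s,w_s)=0$ and $\Theta(y,y;w_s,w')=\Xi(y,w_s,w')$;
\item $\displaystyle\sum_s\ \sum_{t<t';\ t,t'\subset s}\Theta(y_t,y_{t'};w_s,w_s)=1$.
\end{enumerate}
\end{prop}

A \emph{system} $\cS$ is a covariant functor from the subsets of $\Omega$, ordered by inclusion, to vector spaces. Its cochains and coboundary are
\[C^j(\cS)=\bigoplus_{\ord U=j}\cS(U),\qquad(\delta f)(U)=\sum_{i\in U}f(U\setminus\{i\}),\]
and its cohomology is $H^j(\cS)$. Note that the degree is the cardinality and that $U=\emptyset$ is included. Short exact sequences of systems give long exact sequences in cohomology. We call $\cS$ \emph{conical} if there is a point $i$ such that $\cS(U)\to\cS(U\cup\{i\})$ is bijective for every $U$. A conical system is acyclic, by the usual cone homotopy. In particular, constant systems are acyclic.

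Let $\tau$ interchange the factors of $Y\otimes Y$, and put $y\wedge y'=y\otimes y'+y'\otimes y$. For subspaces $S,S'$ of $Y$, let $S\wedge S'$ be spanned by the $y\wedge y'$ with $y\in S$ and $y'\in S'$. We use the systems
\[\cY(U)=Y_U,\qquad\Gamma(U)=(Y_U\otimes Y_U)^\tau,\qquad\Lambda(U)=Y_U\wedge Y_U,\qquad\cJ(U)=Y_U\wedge Y,\]
and, for fixed $V\subseteq\Omega$, the system $\cK_V(U)=\cJ(U)\cap\cJ(V)$. All of them vanish when $\ord U<4$, so in degree $4$ their cohomology consists of the cocycles.

\begin{lem}\label{rows} Let $\ord V\le8$.
\begin{enumerate}
\item $H^j(\cY)=0$ for $j\ne4$, and the only non-zero $4$-cocycle of $\cY$ is $t\mapsto y_t$.
\item $H^j(\cY\otimes\cY)=0$ for $j\le6$.
\item $H^j(\cK_V)=0$ for $j\ne4$, and the $4$-cocycles of $\cK_V$ are the maps $t\mapsto y_t\wedge v$ with $v\in Y_V$.
\end{enumerate}
\end{lem}

\begin{proof} Put $\cI(U)=Y_{U\cap V}$, $\cY_V=\cY/\cI$ and $E_i(U)=S_i(U)/S_i(U\cap V)$. Let $D(U)=\F_2$ if $U\ne\emptyset$ and $U\cap V=\emptyset$, and let $D(U)=0$ otherwise. The exactness of $S_*$ on non-empty sets gives an exact sequence of systems
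\[0\to\cY_V\to E_3\to E_2\to E_1\to D\to0.\]
For $W\subseteq\Omega$ let $P_W(U)$ be $\F_2$ if $W\subseteq U$, and $0$ otherwise. The systems $E_1,E_2,E_3$ are direct sums of systems $P_W$ with $1\le\ord W\le3$. So if $\cS$ is a system such that $P_W\otimes\cS$ is acyclic for all these $W$, then
\begin{equation}\label{shift}
H^j(\cY_V\otimes\cS)\cong H^{j-3}(D\otimes\cS).
\end{equation}

First take $\cS=\F_2$. Each $P_W$ is conical. The complex of $D$ is the unaugmented cochain complex of the simplex on $\Omega\setminus V$, so its only cohomology is $H^1(D)=\F_2$. Hence the only cohomology of $\cY_V$ is $H^4(\cY_V)=\F_2$, generated by $t\mapsto y_t$. The case $V=\emptyset$ is (1).

Next take $V=\emptyset$ and $\cS=P_{W'}$ with $1\le\ord{W'}\le3$. The systems $P_W\otimes P_{W'}=P_{W\cup W'}$ and $D\otimes P_{W'}=P_{W'}$ are conical, so $\cY\otimes P_{W'}$ is acyclic. We may therefore take $\cS=\cY$ in \eqref{shift}. As $D\otimes\cY=\cY$, this gives (2).

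Finally take $\cS=\cI$. Each $P_W\otimes\cI$ is conical because $\ord{W\cup V}\le11$, and $D\otimes\cI=0$. So $\cY_V\otimes\cI$ is acyclic. A basis of $Y$ adapted to $Y_U$ and $Y_V$ shows that $y\otimes v\mapsto y\wedge v$ induces an isomorphism of systems
\[\cY_V\otimes(Y_V/\cI)\cong\cK_V/(\cI\wedge Y),\]
where $Y_V$ is regarded as constant. Since $\cI\wedge Y$ is conical, $\cK_V$ has the same cohomology as $\cY_V\otimes Y_V$. This proves (3).
\end{proof}

Define $c\in C^5(\Lambda)$ by
\[c(s)=\sum_{t<t';\ t,t'\subset s}y_t\wedge y_{t'}=\sum_{t\subset s}y_t\otimes y_t.\]
The first expression shows that $c\ne0$, and the second that $\delta c=0$. The cochains $c$ and $\delta B$ in the next lemma are analogues of the first two Steenrod squares \cite{St} of $t\mapsto y_t$.

\begin{lem}\label{classes}\leavevmode
\begin{enumerate}
\item The $4$-cocycles of $\cJ$ are the maps $t\mapsto y_t\wedge v$ with $v\in Y$.
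\item $c\notin\delta C^4(\cJ)$.
\item If $B\in C^5(\cY\otimes\cY)$ and $(1+\tau)B=c$, then $\delta B\notin\delta C^5(\cJ)$.
\end{enumerate}
\end{lem}

\begin{proof} The map $1+\tau$ gives exact sequences
\[0\to\Gamma\to\cY\otimes\cY\to\Lambda\to0,\qquad0\to\Gamma\to\cY\otimes Y\to\cJ\to0,\]
and the first is included in the second. By Lemma~\ref{rows}(2), the connecting map $H^j(\Lambda)\to H^{j+1}(\Gamma)$ is injective for $j\le6$. It factors through $H^j(\cJ)$, so $H^j(\Lambda)\to H^j(\cJ)$ is injective for $j\le6$.

We have $C^4(\Lambda)=0$, since $\dim Y_t=1$. Thus $c$ is non-zero in $H^5(\Lambda)$, and (2) follows. The first sequence also gives $H^5(\Gamma)=0$. So $H^4(\cY\otimes Y)\to H^4(\cJ)$ is onto, which is (1).

In (3), $\delta B$ represents the image of $c$ under the connecting map, so it is non-zero in $H^6(\Gamma)$. Suppose that $\delta B\in\delta C^5(\cJ)$. Then $\delta B(r)\in\Gamma(r)\cap\cJ(r)=\Lambda(r)$ for all $r$. By injectivity $\delta B$ is zero in $H^6(\Lambda)$, and therefore in $H^6(\Gamma)$, a contradiction.
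\end{proof}

For a function $x(U,V)$ of two sets, let $\delta_1$ and $\delta_2$ be the coboundaries in the two variables. Put $(\sigma x)(U,V)=x(V,U)$ and $(\diag x)(U)=x(U,U)$. We call $x$ \emph{symmetric} if $\sigma x=x$, and a \emph{bicocycle} if $\delta_1x=\delta_2x=0$. Let $C^{i,j}$ be the space of functions defined for $\ord U=i$ and $\ord V=j$ with $x(U,V)\in\cJ(U)\cap\cJ(V)$.

\begin{lem}\label{diag} If $\Phi\in C^{6,6}$ is a symmetric bicocycle, then $\diag\Phi\in\delta C^5(\cJ)$.
\end{lem}

\begin{proof} \emph{Step 1. Let $x\in C^{i,j}$ be a bicocycle, where $i\ge4$, $j\ge5$ and $i+j\le12$. Then $x=\delta_2u$ for some $u\in C^{i,j-1}$ with $\delta_1u=0$. If $i\ge5$, then $x\in\delta_1\delta_2C^{i-1,j-1}$.}

We use induction on $i$. If $i=4$, Lemma~\ref{rows}(3) gives $x(t,V)=y_t\wedge v(V)$ with $v\in C^j(\cY)$. As $\delta_2x=0$ and the $y_t$ span $Y$, we have $\delta v=0$. So $v=\delta v'$ with $v'\in C^{j-1}(\cY)$, and we take $u(t,V)=y_t\wedge v'(V)$.

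If $i\ge5$, Lemma~\ref{rows}(3) gives $x=\delta_1x_1$ with $x_1\in C^{i-1,j}$. Then $\delta_2x_1$ is a bicocycle, so by induction $\delta_2x_1=\delta_2u_1$ with $\delta_1u_1=0$. Lemma~\ref{rows}(3), applied in the second variable, gives $x_1+u_1=\delta_2x_2$. Hence $x=\delta_1\delta_2x_2$, and we take $u=\delta_1x_2$.

\emph{Step 2. Let $j\in\{4,5\}$. Every symmetric bicocycle in $C^{j+1,j+1}$ equals $\delta_1\delta_2a$ for some $a\in C^{j,j}$ such that $a+\sigma a$ is a bicocycle.}

By Step 1 it equals $\delta_1\delta_2a$ for some $a$. By symmetry, $x=a+\sigma a$ satisfies $\delta_1\delta_2x=0$. Applying Step 1 to $\delta_2x$, we can write $x=u+u'$ with $\delta_1u=0$ and $\delta_2u'=0$. Replacing $a$ by $a+u$ leaves $\delta_1\delta_2a$ unchanged and replaces $x$ by $u'+\sigma u$. This function is killed by $\delta_2$, and it is symmetric, so it is also killed by $\delta_1$.

\emph{Step 3.} For $a\in C^{j,j}$ and $\ord U=j+1$ we have
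\begin{equation}\label{dd}
(\delta_1\delta_2a)(U,U)=(\delta\diag a)(U)+\sum_{\{W,W'\}}(a+\sigma a)(W,W'),
\end{equation}
where the sum is over unordered pairs of distinct $j$-subsets of $U$. Using Step 2 twice, write
\[\Phi=\delta_1\delta_2a,\qquad\Phi_1=a+\sigma a=\delta_1\delta_2a_1,\qquad\Phi_2=a_1+\sigma a_1,\]
with $\Phi_2\in C^{4,4}$ a bicocycle. By parts (3) and (1) of Lemma~\ref{rows}, $\Phi_2(t,t')=e\,y_t\wedge y_{t'}$ for some $e\in\F_2$. Since $\diag\Phi_1=0$, formula \eqref{dd} gives $\delta\diag a_1=ec$. Lemma~\ref{classes}(2) forces $e=0$. So $a_1$ is symmetric, and by Lemma~\ref{classes}(1) there is $v\in Y$ with $a_1(t,t)=y_t\wedge v$ for all $t$.

Now fix $r$ and expand $\sum_{\{s,s'\}}\Phi_1(s,s')$, over pairs of distinct $s,s'\subset r$, in terms of $a_1$. Each $t\subset r$ lies in exactly two sets $s\subset r$. So $a_1(t,t)$ occurs once. For $t\ne t'$, the value $a_1(t,t')=a_1(t',t)$ occurs three times if $\ord{t\cup t'}=5$, and four times otherwise. Thus \eqref{dd} gives
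\[\diag\Phi=\delta\diag a+\delta g+b\wedge v,\qquad g(s)=\sum_{t<t';\ t,t'\subset s}a_1(t,t'),\qquad b(r)=\sum_{t\subset r}y_t.\]
Here $\diag a$ and $g$ lie in $C^5(\cJ)$. For a $7$-set $q$ we have $(\delta b)(q)=3\sum_{t\subset q}\partial t=0$, because each $3$-subset of $q$ lies in four sets $t\subset q$. By Lemma~\ref{rows}(1), $b\in\delta C^5(\cY)$. Hence $b\wedge v\in\delta C^5(\cJ)$, and the lemma follows.
\end{proof}

\noindent{\bf Proof of Proposition~\ref{theta}.} Let $\mathcal V$ be the space of all functions from pairs $(s,s')$ to $Y\otimes Y$. For $B\in C^5(Y\otimes Y)$ let $\Delta B\in\mathcal V$ have the value $B(s)$ at $(s,s)$ and vanish off the diagonal. Let $\mathcal W\le\mathcal V$ be the sum of the following subspaces:
\begin{enumerate}
\item[(i)] the functions $g$ with $g(s,s')\in\cJ(s)$ for all $s,s'$;
\item[(ii)] the functions $\delta_1b$, where $b$ maps pairs $(t,s')$ to $Y\otimes Y$;
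\item[(iii)] the functions $\beta+\sigma\beta$ with $\beta\in\mathcal V$;
\item[(iv)] the functions $\Delta\gamma$ with $\gamma\in C^5(\Gamma)$.
\end{enumerate}
Put $B_0(s)=\sum_{t<t';\ t,t'\subset s}y_t\otimes y_{t'}$. We claim that $\Delta B_0\notin\mathcal W$. Otherwise, for some $B=B_0+\gamma$ with $\gamma\in C^5(\Gamma)$, we have $\Delta B=g+\delta_1b+\beta+\sigma\beta$. Then
\[\Phi:=\delta_1\delta_2g=\delta_1\delta_2\Delta B+(1+\sigma)\delta_1\delta_2\beta\]
is a symmetric bicocycle with $\diag\Phi=\delta B$. We have $\Phi(r,r')\in\cJ(r)$ by (i), and so $\Phi(r,r')\in\cJ(r')$ by symmetry. Thus $\Phi\in C^{6,6}$, and Lemma~\ref{diag} gives $\delta B\in\delta C^5(\cJ)$. Since $(1+\tau)B=c$, this contradicts Lemma~\ref{classes}(3).

Choose a linear functional on $\mathcal V$ that vanishes on $\mathcal W$ and is $1$ on $\Delta B_0$. Let $\Theta(y,y';w_s,w_{s'})$ be its value on the function that equals $y\otimes y'$ at $(s,s')$ and is zero elsewhere. By (ii) and (iii), this respects the relations of $Y'$ and satisfies (1). Property (2) comes from (i), the first part of (3) from (iv), and (4) from the value on $\Delta B_0$.

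It remains to find $\Xi$. Fix $w'$. By (2), the map
\[f\mapsto\sum_s\Theta(f(s),f(s);w_s,w')\]
is linear on $C^5(\cY)$. It vanishes on $\delta C^4(\cY)$ by the relations of $Y'$. Since $H^5(\cY)=0$, we have $C^5(\cY)\cap\delta C^4(Y)=\delta C^4(\cY)$. So the map extends to a linear functional on $C^5(Y)/\delta C^4(Y)=Y\otimes Y'$. Call it $\Xi(\,\cdot\,,\,\cdot\,,w')$ for $w'$ in a basis of $Y'$, and extend linearly in $w'$. \qed

\section{A Lattice that Embeds in no Abelian Group}\label{two}

\begin{thmA} There is a finite $2$-group $G$ of class $4$ such that $\CD G$ is not isomorphic to a sublattice of the subgroup lattice of any abelian group.
\end{thmA}

\begin{cnstr} Let $A$ be the dual space of $Y'$, with pairing $\langle a,w\rangle$. By Proposition~\ref{theta}(1), the map $w\mapsto\Theta(y,y';w,w)$ is linear, so it is an element $T(y,y')$ of $A$. Let $X$ be the set $Y\times A$ with the multiplication
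\[(y,a)(y',a')=(y+y',\,a+a'+T(y,y')).\]

Regard $\Theta$ as a bilinear form on $Y\otimes Y'$ through $\Theta(y\otimes w,y'\otimes w')=\Theta(y,y';w,w')$. Let $W_0$ be the set $(Y\otimes Y')\times\F_2$ with the multiplication
\[(u,\epsilon)(u',\epsilon')=(u+u',\,\epsilon+\epsilon'+\Theta(u,u')).\]
Put $z=(0,1)$. Commutators in $W_0$ are given by $z^{F(u,u')}$, where $F(u,u')=\Theta(u,u')+\Theta(u',u)$. By parts (1)--(3) of Proposition~\ref{theta}, the elements $(y\otimes w_s,\epsilon)$ with $y\in Y_s$ are central and have trivial square. Write the elementary abelian group that they generate as $\langle z\rangle\times R$, and put $W=W_0/R$. We also write $F$ for the commutator form of $W$.

For $w\in Y'$ and $x=(y,a)\in X$, let $\chi_w(x)$ be the image in $W$ of $(y\otimes w,\langle a,w\rangle)$. For $u\in W$ define $\varphi(u,y)$ and $\alpha(y,w)$ in $A$ by
\[\langle\varphi(u,y),w'\rangle=F(u,y\otimes w'),\qquad\langle\alpha(y,w),w'\rangle=\Theta(y,y;w,w')+\Xi(y,w,w').\]
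Then $\varphi$ is additive in both variables and $\alpha$ is linear in $w$. For $x=(y,a)$ and $x'=(y',a')$ the definitions give
\begin{gather}
\chi_w(xx')=\chi_w(x)\chi_w(x'),\qquad\chi_w(x)\chi_{w'}(x)=\chi_{w+w'}(x)z^{\Theta(y,y;w,w')},\label{chi}\\
\alpha(y+y',w)=\alpha(y,w)+\alpha(y',w)+\varphi(\chi_w(x'),y),\label{alpha}\\
\chi_{w_s}(x)\in\langle z\rangle\quad\text{and}\quad\alpha(y,w_s)=0\quad\text{if }y\in Y_s.\label{flag}
\end{gather}

Take the extraspecial group generated by the elementary abelian groups $Y'$ and $A$, with $[a,w]=z^{\langle a,w\rangle}$. Let $E$ be its central product with $W$ over $\langle z\rangle$. Every element of $E$ is uniquely a product $wua$ with $w\in Y'$, $u\in W$ and $a\in A$. For $w\in Y'$, $u\in W$ and $\ell\in Y^*$ define functions from $X$ to $E$ by
\[\hat w(x)=w\,\chi_w(x)\,\alpha(y,w),\qquad\hat u(x)=u\,\varphi(u,y),\qquad\hat\ell(x)=z^{\ell(y)},\]
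where $y$ is the image of $x$ in $Y$. Let $P$ be the group generated, under pointwise multiplication, by these functions and the constant functions with values in $A$.

The maps $u\mapsto\hat u$ and $\ell\mapsto\hat\ell$ are injective homomorphisms. We identify $W$ with the image of the first, so that $z$ becomes a constant function, and we write $L$ for the image of the second. Then $L$ is central in $P$, and $W$ commutes with $A$. At the point $x$, the commutator $[\hat w,\hat u]$ is $z$ raised to the power $F(y\otimes w,u)+\langle\varphi(u,y),w\rangle=0$. By \eqref{chi}, the function $\hat w\hat w'$ differs from $\widehat{w+w'}$ at $x$ by $z$ raised to the power
\[\langle\alpha(y,w),w'\rangle+\Theta(y,y;w,w')=\Xi(y,w,w'),\]
which is linear in $y$. Thus
\begin{equation}\label{inP}
[\hat w,W]=1,\qquad[\hat w,a]=z^{\langle a,w\rangle},\qquad\hat w\hat w'\in\widehat{w+w'}\,L.
\end{equation}
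Every element of $P$ is therefore a product $\hat w\,\hat u\,a\,\hat\ell$. Evaluation at $1$ shows that this expression is unique.

Let $X$ act on functions by $(xfx^{-1})(x')=f(x'x)$. If $x$ has image $y$ in $Y$, then \eqref{chi} and \eqref{alpha} give
\begin{equation}\label{act}
\begin{gathered}
x\hat wx^{-1}=\hat w\,\widehat{\chi_w(x)}\,\alpha(y,w),\qquad x\hat ux^{-1}=\hat u\,\varphi(u,y),\\
xax^{-1}=a,\qquad x\hat\ell x^{-1}=\hat\ell z^{\ell(y)}.
\end{gathered}
\end{equation}
So $P$ is $X$-invariant. The element $(0,a)$ of $X$ and the constant function $a$ induce the same automorphism of $P$, and both centralize $X$. Their products, for $a\in A$, therefore form a central subgroup of $P\rtimes X$. We define $G$ to be the quotient by this subgroup. Thus $G=PX$ and $P\cap X=A$. Its order is $\ord W\ord Y^2\ord{Y'}^2\le2^{77485}$.
\end{cnstr}

Put
\[Z=\Z W,\qquad G_1=Z\times A\times L,\qquad N=W\times L,\qquad G_2=N\times A.\]
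By \eqref{inP} and \eqref{act}, $Z$ is central in $G$, the subgroups $G_1$ and $G_2$ are normal, $[G_1,G_2]=1$, and $G/G_2\cong Y'\times Y$. Also $[G_2,G]\le A\langle z\rangle$ and $[G_1,G]\le\langle z\rangle$, so $G$ has class at most $4$. Commutation pairs $G_1/Z\cong A\times Y^*$ non-degenerately with $G/G_2$, and it pairs $G_2/G_1\cong W/Z$ non-degenerately with itself. By Lemma~\ref{measure},
\[m(G)=\ord G\ord Z=\ord N\ord{G_1}\ord{Y'}.\]

Let $A_s\le A$ be the annihilator of $w_s$, and put $A_t=\bigcap_{s\supset t}A_s$. For $Y_1\le Y$ let $X(Y_1)$ be its preimage in $X$.

\begin{lem}\label{members}\leavevmode
\begin{enumerate}
\item For all $A_1\le A$ and $Y_1\le Y$, the subgroups $NA_1$ and $G_2X(Y_1)$ are members of $\CD G$.
\item If $x_t\in X$ is any preimage of $y_t$, then $H_t=\langle N,A_t,x_t\rangle$ is a member of $\CD G$.
\end{enumerate}
\end{lem}

\begin{proof} For $V\le Y'$ let $K(V)=\{\hat w\mid w\in V\}G_1$. By \eqref{inP} this is a subgroup of order $\ord V\ord{G_1}$, and it commutes with $N$. Thus $NA_1$ commutes with $K(A_1^\perp)$, and the product of their orders is $m(G)$. Likewise $G_2X(Y_1)$ commutes with $ZA\{\hat\ell\mid\ell\in Y_1^\perp\}$, and the product of their orders is $\ord{G_2}\ord Z\ord A\ord Y=m(G)$. This proves (1).

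For (2), the group $K(A_t^\perp)$ is generated by $G_1$ and the $\hat w_s$ with $s\supset t$. By \eqref{flag} and \eqref{act}, its commutators with $x_t$ lie in $\langle z\rangle$, and $x_t$ does not centralize $L$. So the centralizer $K_t$ of $x_t$ in $K(A_t^\perp)$ has index $2$. Now $H_t$ commutes with $K_t$, and $\ord{H_t}\ge2\ord{NA_t}$. Hence $\ord{H_t}\ord{K_t}\ge m(G)$.
\end{proof}

Given the elements $x_t$, let $H_s$ be the join of the five members $H_t$ with $t\subset s$.

\begin{lem}\label{defect} Fix a $5$-set $s_0$. The elements $x_t$ can be chosen so that $H_s\cap G_2\le NA_s$ for all $s\ne s_0$, but $H_{s_0}\cap G_2\not\le NA_{s_0}$.
\end{lem}

\begin{proof} Let $a_s\in A$ be the product, in increasing order, of the $x_t$ with $t\subset s$. Put $\epsilon_s=\langle a_s,w_s\rangle$. For the choice $x_t=(y_t,0)$, Proposition~\ref{theta}(4) says that $\sum_s\epsilon_s=1$.

Suppose that $s\cap s'=t$. There is $a\in A$ with $\langle a,w_{s''}\rangle=1$ exactly when $s''\subset s\cup s'$, since this assignment respects the relations of $Y'$. Multiplying $x_t$ by $a$ changes $\epsilon_s$ and $\epsilon_{s'}$ and no other value. Any two $5$-sets are joined by a sequence of such neighbours. We can therefore arrange that $\epsilon_{s_0}=1$ and that $\epsilon_s=0$ for all other $s$.

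Then $a_{s_0}$ lies in $H_{s_0}\cap G_2$ but not in $NA_{s_0}$. Now let $s\ne s_0$. For $t\subset s$ we have $[x_t,\hat w_s]=z^{e_t}$ with $e_t\in\F_2$, by \eqref{flag} and \eqref{act}. Since $a_s$ commutes with $\hat w_s$, the sum of the $e_t$ is zero. Hence there is $\ell\in Y^*$ with $\ell(y_t)=e_t$ for all $t\subset s$. The element $g=\hat w_s\hat\ell$ commutes with these $x_t$, with $N$ and with $A_s$, and so with $H_s$. Thus $H_s\cap G_2\le C_{G_2}(g)=NA_s$.
\end{proof}

\noindent{\bf Proof of Theorem A.} Choose the $x_t$ as in Lemma~\ref{defect}. We show that the interval from $N$ to $G_2X$ in $\CD G$ has no lattice embedding $f$ into the subgroup lattice of an abelian group $M$. Suppose that it has. Passing to a section of $M$, we may assume that $f(N)=0$ and $f(G_2X)=M$. Put $M_0=f(G_2)$. By Lemmas~\ref{members}(1) and \ref{coord}, there are $\F_2$-spaces $C$ and $D$ such that
\begin{align*}
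M_0&=A\otimes C,&f(NA_1)&=A_1\otimes C,\\
M/M_0&=Y\otimes D,&f(G_2X(Y_1))/M_0&=Y_1\otimes D.
\end{align*}
In particular, the image of $f(H_t)$ in $M/M_0$ is $y_t\otimes D$.

Let $[s:t]=\pm1$ be the usual incidence numbers of the ordered simplex on $\Omega$. Take any $m\in f(H_{s_0}\cap G_2)=f(H_{s_0})\cap M_0$, and write
\[m=\sum_{t\subset s_0}[s_0:t]\,m_t,\qquad m_t\in f(H_t).\]
If $m_t$ has image $y_t\otimes d_t$, then $\sum_{t\subset s_0}y_t\otimes d_t=0$. So the five elements $d_t$ are all equal, say to $d$. For every other $t$, choose $m_t\in f(H_t)$ with image $y_t\otimes d$. Put
\[b(s)=\sum_{t\subset s}[s:t]\,m_t.\]
Then $b(s)\in f(H_s)\cap M_0=f(H_s\cap G_2)$ for every $s$, and $b(s_0)=m$.

Because $M$ is abelian, the coboundary $b$ is a cocycle. Its values lie in the $\F_2$-space $M_0$, and constant systems are acyclic. Hence $b(s)=\sum_{t\subset s}g(t)$ for suitable $g(t)\in A\otimes C$. Extending the pairing to $(A\otimes C)\times Y'\to C$, we obtain
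\[\sum_s\langle b(s),w_s\rangle=\sum_t\Big\langle g(t),\sum_{s\supset t}w_s\Big\rangle=0.\]
For $s\ne s_0$ we have $b(s)\in A_s\otimes C$ by Lemma~\ref{defect}, so the term for $s$ vanishes. Therefore $\langle m,w_{s_0}\rangle=0$, that is, $m\in A_{s_0}\otimes C$. We have shown that $f(H_{s_0}\cap G_2)\le f(NA_{s_0})$. Since $f$ is an embedding, this contradicts Lemma~\ref{defect}.

It remains to check the class. If $F$ were zero, then $X$ would be abelian and would normalize $N$. The interval above would then embed in the subgroup lattice of $NX/N\cong X$. So $F(y\otimes w,y'\otimes w')=1$ for some $y,y',w,w'$. If $x,x'\in X$ have images $y,y'$, then \eqref{inP} and \eqref{act} give $[x,\hat w,x',\hat w']=z$. Hence $G$ has class $4$. \qed

\begin{cor} The lattice $\CD G$ is not isomorphic to a lattice of submodules of any module, nor to the Chermak-Delgado lattice of any nilpotent group of class at most $2$.
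\end{cor}

\begin{proof} Submodules form a sublattice of the subgroup lattice of the additive group. If $H$ has class at most $2$, then $\CD H$ embeds in the subgroup lattice of the abelian group $H/\Z H$.
\end{proof}

We do not know whether there are examples as in Theorem A of class $3$, or of odd order.

\section{Lattices that Force Large Fitting Length}\label{fitting}

The Chermak-Delgado lattice of a nilpotent group is the direct product of the lattices of its Sylow subgroups \cite{BW}. In a soluble group, the layers belonging to different primes can be tied together, and the lattice records this.

\begin{thmB} For every positive integer $h$ there is a finite soluble $\{2,3\}$-group $G$ such that every finite soluble group $H$ with $\CD H\cong\CD G$ has Fitting length at least $h$.
\end{thmB}

The construction is an iterated form of the one used by P. Etingof and S. Gelaki \cite{EG} to obtain groups of central type.

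\begin{cnstr} Put $n=h+1$. Let $p_i=2$ for odd $i$ and $p_i=3$ for even $i$. Starting from $\Gamma_0=1$, for $1\le i\le n$ choose a faithful $\F_{p_i}\Gamma_{i-1}$-module $V_i$ of dimension at least $2$, and put
\[W_i=V_i^*,\qquad\Gamma_i=W_i\rtimes\Gamma_{i-1}.\]
For $i\ge2$ we require that $V_i=[V_i,W_{i-1}]$. By coprime action, also $W_i=[W_i,W_{i-1}]$. We may take $V_i=[R,W_{i-1}]$, where $R$ is the sum of two regular modules. This module is faithful, because $W_{i-1}$ acts faithfully on it and is self-centralizing in $\Gamma_{i-1}$.

The group $\Gamma_i$ acts faithfully on $W_i$ by affine maps. So it acts faithfully on the space $Z_i\oplus V_i$ of affine functions on $W_i$, where $Z_i$ consists of the constants. Let $\Gamma_n$ act on this space through its quotient $\Gamma_i$, and put
\[A=\bigoplus_{i=1}^n(Z_i\oplus V_i),\qquad G=A\rtimes\Gamma_n.\]
For $0\le i\le n$ let $A_i=Z_1\cdots Z_nV_1\cdots V_i$ and $C_i=AW_n\cdots W_{i+1}$.
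\end{cnstr}

We have $[A_i,C_i]=1$, and commutation induces the natural pairing of $A_i/A_{i-1}\cong V_i$ with $C_{i-1}/C_i\cong W_i$ into $Z_i$. So Lemma~\ref{measure} applies to the series
\[A_0<\dots<A_n=C_n<\dots<C_0=G.\]
Each subgroup between $A_{i-1}$ and $A_i$ commutes with the preimage of its annihilator in $W_i$, and is therefore a member. Thus the interval from $A_{i-1}$ to $A_i$ is the subspace lattice of $V_i$, and $C_G(A_i)=C_i$. In particular, $\CD G$ has a maximal chain in which all indices are prime. By the Jordan--H\"older theorem for modular lattices and the formula $\ord{HK:K}=\ord{H:H\cap K}$, every covering in $\CD G$ has prime index.

\begin{lem}\label{socle} For $1\le i\le h$, the subgroup $A_i$ is the join of the members that cover $A_{i-1}$.
\end{lem}

\begin{proof} It suffices to show that a member $K$ covering $A_{i-1}$ lies in $A_i$. The subgroup $C_G(K)$ is normal of prime index in $C_{i-1}$, so it contains the derived subgroup of $C_{i-1}$. For $j>i$ we have $W_{j-1}\le C_{i-1}$, so this derived subgroup contains $V_j$ and $W_j$. As $i<n$, the group $K$ centralizes $Z_n\oplus V_n$, and hence $K\le A$. An element of $A$ that centralizes $W_j$ has trivial component in $V_j$. Thus $K\le A_i$.
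\end{proof}

\noindent{\bf Proof of Theorem B.} Let $H$ be soluble with $\CD H\cong\CD G$. Replacing $H$ by its largest member, we may assume that $H\in\CD H$. From now on $A_i$ and $C_i$, for $0\le i\le h$, denote the corresponding members of $\CD H$.

By Lemma~\ref{socle} and its dual, $A_i$ is the join of the upper covers of $A_{i-1}$, and $C_i$ is the meet of the lower covers of $C_{i-1}$. These descriptions are preserved by automorphisms of the lattice and interchanged by anti-automorphisms. Hence $A_i$ and $C_i$ are normal in $H$, and $C_H(A_i)=C_i$. Since $A_h\le C_h$, the group $A_h$ is abelian.

Let $1\le i\le h$ and let $K_1$ cover $A_{i-1}$. Choose two more covers $K_2,K_3$ of $A_{i-1}$ with $K_3\le K_1K_2$. By Proposition~\ref{qac}, $K_1/A_{i-1}$ is an elementary abelian $p_i$-group. Hence so is $A_i/A_{i-1}$. The group $C_{i-1}$ normalizes each $C_H(K_j)$, and so each $K_j$. Therefore
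\[K_1/A_{i-1}\cong K_1K_2/K_3\cong K_2/A_{i-1}\]
as $C_{i-1}$-modules, and $C_{i-1}=C_H(K_1)C_H(K_2)$ acts trivially on them. It follows that $[A_i,C_{i-1}]\le A_{i-1}$. So $C_{i-1}/C_i$ embeds in $\mathrm{Hom}(A_i/A_{i-1},A_{i-1})$, and is also an elementary abelian $p_i$-group.

Now let $1\le i<h$, and put $V=A_{i+1}/A_i$ and $W=C_i/C_{i+1}$. We claim that
\begin{equation}\label{perfect}
W=[W,C_{i-1}].
\end{equation}
Let $P$ be a Sylow $p_i$-subgroup of $C_{i-1}$, and let $Q$ be the Sylow $p_{i+1}$-subgroup of $A_{i+1}$. Then $C_{i-1}=C_iP$, and $Q_0=Q\cap A_i$ lies in $A_{i-1}$. We identify $V$ with $Q/Q_0$. Commutation gives a bilinear map $V\times W\to Q_0$, which is $P$-invariant because $P$ centralizes $Q_0$. Hence $[V,P]$ is orthogonal to $C_W(P)$, and $C_V(P)$ is orthogonal to $[W,P]$. Put $v=\ord{C_V(P)}$ and $w=\ord{C_W(P)}$.

The preimages of $[V,P]$ in $A_{i+1}$ and of $C_W(P)$ in $C_i$ commute. By coprime action the product of their orders is $m(H)w/v$, so $w\le v$. On the other hand, $K=A_{i-1}C_Q(P)$ has order $v\ord{A_{i-1}}$. It commutes with $P$ and with the preimage of $[W,P]$, and these generate a subgroup of index $w$ in $C_{i-1}$. So $m_H(K)\ge m(H)v/w$. It follows that $v=w$ and $K\in\CD H$. But $K\cap A_i=A_{i-1}$, while every cover of $A_{i-1}$ lies in $A_i$. Hence $K=A_{i-1}$ and $v=w=1$, which proves \eqref{perfect}.

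Put $R_0=H$, and let $R_i$ be the nilpotent residual of $R_{i-1}$. We show by induction that $R_i\cap C_i$ maps onto $C_i/C_{i+1}$ for $0\le i<h$. This is clear for $i=0$. Let $i\ge1$, and suppose that the normal subgroup $R=R_{i-1}\cap C_{i-1}$ maps onto $C_{i-1}/C_i$. Since $C_i$ acts trivially on $W=C_i/C_{i+1}$, equation \eqref{perfect} gives $W=[W,R]$. So for every $k\ge1$ the subgroup $[C_i,R,\dots,R]$, with $k$ copies of $R$, maps onto $W$. It lies in $C_i$ and in the $k$th term of the lower central series of $R$, and hence in $R_i\cap C_i$ when $k$ is large. This completes the induction. Thus $R_{h-1}\ne1$, and $H$ has Fitting length at least $h$. \qed

\begin{cor} There is a finite group whose Chermak-Delgado lattice is not isomorphic to that of any nilpotent group.
\end{cor}

\begin{proof} Take $h=2$ in Theorem B. \end{proof}

\end{document}
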